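# Uniqueness, the Bernoulli property and the prime orbit theorem for H-flows without strong positive recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florio, Schapira and Vaugon proved that a strongly positively recurrent H-flow has a measure of maximal entropy. We prove that every H-flow has at most one such measure, and we give a necessary and sufficient condition for its existence. When it exists, it is Bernoulli up to a period, and the periodic orbits meeting a compact set equidistribute and satisfy an exact Margulis asymptotic. We also construct an H-flow that has a measure of maximal entropy but is not strongly positively recurrent. The main theorem holds for equilibrium states on locally compact metric spaces.

## 1. Introduction

### Previous results

An *H-flow* [FSV, Definition 2.9] is a $C^1$ flow on a complete Riemannian manifold with the following properties. Its speed is bounded above and below, and its time-$t$ maps are uniformly Lipschitz for $|t|\le1$. It is transitive and expansive, and it satisfies a closing lemma and finite exact shadowing. It is *strongly positively recurrent* (SPR) if its Gurevich entropy at infinity $h^\infty_{\rm Gur}$ is smaller than its Gurevich entropy $h_{\rm Gur}$.

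The main theorem of Florio, Schapira and Vaugon [FSV] says that an SPR H-flow has a measure of maximal entropy. They leave open its uniqueness and ergodicity, the necessity of SPR, and the extension to closed invariant subsets.

Climenhaga, Thompson and Wang [CTW] treat non-compact flows with expansivity and specification. They prove a variational principle. Under an SPR hypothesis they prove existence, uniqueness, ergodicity and a Gibbs property for equilibrium states, as well as equidistribution. Their counting theorem, also under SPR, places the weighted number of periodic orbits of length about $T$ through a compact set between $C^{-1}e^{PT}/T$ and $Ce^{PT}$, where $P$ is the pressure.

More is known for geodesic flows in pinched negative curvature, through Patterson–Sullivan theory. There one has uniqueness without SPR [OP, PPS], existence criteria [Ro, PS] and exact counting [Ro, ST]. See [LL] for nonpositive curvature. These arguments use the boundary at infinity, which an H-flow does not provide.

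### Setting

Let $\varphi$ be a continuous flow without fixed points on a locally compact separable metric space $(X,d)$ that is not a single periodic orbit. Write
$$d_I(x,y)=\sup_{t\in I}d(\varphi_tx,\varphi_ty),\qquad d^+=d_{[0,\infty)},\qquad d^-=d_{(-\infty,0]}.$$
We assume the following.

- **(A1)** $d(x,\varphi_tx)\le|t|$ for all $x,t$.
- **(A2)** For every $t_0>0$ there is $\varepsilon>0$ with this property. If $s:\mathbb R\to\mathbb R$ is continuous, $s(0)=0$, and $d(\varphi_tx,\varphi_{s(t)}y)\le\varepsilon$ for all $t$, then $y\in\varphi_{[-t_0,t_0]}x$.
- **(A3)** For nonempty open sets $U,U'$, we have $\varphi_tU\cap U'\neq\emptyset$ for arbitrarily large $t$.
- **(A4)** For every compact $K$ and $\kappa>0$ there is $\eta>0$ with this property. If $x,y\in K$, $S,T\ge0$ and $d(\varphi_Sx,y)<\eta$, then some $z$ satisfies $d_{[0,S]}(z,x)\le\kappa$ and $d_{[0,T]}(\varphi_Sz,y)\le\kappa$.
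- **(A5)** The supremum $h$ of the entropies $h(\mu)$ of invariant probability measures is finite.

Every H-flow in dimension at least two satisfies these conditions after rescaling $d$. Condition (A4) is finite exact shadowing for two segments. For (A5), let $L$ be the Lipschitz constant. A compact set is covered by $O(L^{n\dim X})$ Bowen balls of length $n$ and fixed radius. So Katok entropies are at most $\dim X\cdot\log L$, and (F1) below applies.

A *potential* is a bounded continuous function $F$ satisfying the Walters condition: for every compact $K$ and $\kappa>0$ there is $\delta>0$ such that
$$x,\varphi_Tx\in K,\quad d_{[0,T]}(x,y)\le\delta\quad\Longrightarrow\quad\Big|\int_0^T\big(F(\varphi_tx)-F(\varphi_ty)\big)dt\Big|\le\kappa .$$
Put $P=P(F)=\sup_\mu\,(h(\mu)+\mu(F))$. An *equilibrium state* is an invariant probability measure attaining $P$.

The letter $\gamma$ denotes a primitive periodic orbit. Its period is $\ell(\gamma)$, the time it spends in $K$ is $\ell(\gamma\cap K)$, and its weight is $W(\gamma)=\exp\int_\gamma(F-P)$. Let $G$ be the closed subgroup of $\mathbb R$ generated by the periods. We will see that periodic orbits exist, so $G=\mathbb R$ or $G=b\mathbb Z$ with $b>0$. Integrals over $G$ refer to Lebesgue measure in the first case and to $b$ times counting measure in the second.

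### New results

**Theorem A.** *Assume (A1)–(A5), and let $F$ be a potential.*

1. *There is at most one equilibrium state $m$. If it exists, it is ergodic and has full support.*
2. *If $m$ exists and $G=\mathbb R$, then $(\varphi_t,m)$ is Bernoulli for every $t\ne0$. If $m$ exists and $G=b\mathbb Z$, then $(\varphi,m)$ is isomorphic to the suspension of a Bernoulli automorphism with constant roof $b$.*
3. *Suppose $m$ exists. For every compact $K$ with nonempty interior, every $\chi\in C_c(\mathbb R)$ and every bounded continuous $\zeta:X\to\mathbb R$,*
$$\lim_{T\to\infty,\ T\in G}\ \sum_{\gamma\cap K\ne\emptyset}\chi(\ell(\gamma)-T)\,W(\gamma)\int_\gamma\zeta\;=\;m(\zeta)\int_G\chi .$$
4. *Suppose there is no equilibrium state. For every compact $K$,*
$$\lim_{T\to\infty}\ \sum_{|\ell(\gamma)-T|\le1}W(\gamma)\,\ell(\gamma\cap K)=0 .$$

**Corollary B.** *Let $\varphi$ be any H-flow in dimension at least two. Then $0<h=h_{\rm Gur}<\infty$. A measure of maximal entropy exists if and only if, for some compact $K$,*
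$$\limsup_{T\to\infty}\ e^{-hT}\sum_{\ell(\gamma)\le T}\ell(\gamma\cap K)>0. \tag{1.1}$$
*In that case it is unique, ergodic, fully supported and Bernoulli in the sense of Theorem A(2), and its Katok and Brin–Katok entropies equal $h$. Moreover, for every compact $K$ with nonempty interior,*
$$\#\{\gamma:\gamma\cap K\ne\emptyset,\ \ell(\gamma)\le T\}\sim\begin{cases}\dfrac{e^{hT}}{hT}&\text{if }G=\mathbb R,\\[3mm]\dfrac{b}{1-e^{-hb}}\,\dfrac{e^{hT}}{T}&\text{if }G=b\mathbb Z\text{ and }T\in G,\end{cases}$$
*and these orbits equidistribute towards the measure with no loss of mass.*

By [FSV, Theorem 1.1], all these conclusions hold for SPR H-flows. Condition (1.1) is strictly weaker than SPR:

**Theorem C.** *There is a $C^\infty$ H-flow on a 3-manifold that has a measure of maximal entropy and satisfies $h^\infty_{\rm Gur}=h_{\rm Gur}$.*

Theorem A uses neither smoothness nor a closing lemma, so it applies to closed invariant subsets satisfying (A1)–(A5). It does not contain the theorem of [CTW], whose hypotheses allow cusps and do not include shadowing.

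### Method

We construct an open cross-section whose *first* return map is coded by a full shift on countably many letters, a structure like that of Young [Yo]. The construction adapts the nice sets of one-dimensional dynamics [RL] to an invertible flow with no rate of contraction. The symbolic thermodynamics follows ideas of [MU, Sa]. The renewal argument is a version of the Erdős–Feller–Pollard method [EFP]; see also [Ke, La]. The Bernoulli argument follows the strategy of [OW]. We give full proofs, since our roof function is in general unbounded and need not have summable variations.

Besides standard ergodic theory, we use the following facts about H-flows. They are not needed for Theorem A.

- **(F1)** For ergodic measures, the Kolmogorov–Sinai, Katok and Brin–Katok entropies agree [FSV, Theorem 4.2].
- **(F2)** $h\le h_{\rm Gur}$ [FSV, Corollary 4.4].
- **(F3)** If invariant probability measures satisfy $\mu_n(K)\to0$ for every compact $K$, then $\limsup h(\mu_n)\le h^\infty_{\rm Gur}$ [FSV, Theorem 4.10].
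- **(F4)** A transitive geodesic flow in pinched negative curvature, with injectivity radius bounded below, is an H-flow [FSV, Theorem 2.11].

Constants $C$, and those implicit in $\asymp$, may depend on objects that have been fixed, but not on words or times.

## 2. Local structure

**Lemma 2.1 (splicing).** *For compact $K$ and $\kappa>0$ there is $\eta>0$ with the following properties.*

1. *If $y\in K$ and $d(x,y)<\eta$, then some $z$ satisfies $d^-(z,x)\le\kappa$ and $d^+(z,y)\le\kappa$.*
2. *If also $T\ge0$, $\varphi_Ty\in K$ and $d(x',\varphi_Ty)<\eta$, then for some $z$ the numbers $d^-(z,x)$, $d_{[0,T]}(z,y)$ and $d^+(\varphi_Tz,x')$ are all at most $\kappa$.*

*Proof.* We may assume that the closed $2\kappa$-neighbourhood $K'$ of $K$ is compact. Take $\eta$ from (A4) for $K'$. By (A3) there are $x_n\to x$ and $S_n\to\infty$ with $\varphi_{-S_n}x_n\in K'$. For large $n$, (A4) gives $z_n$ with $d_{[-S_n,0]}(z_n,x_n)\le\kappa$ and $d_{[0,n]}(z_n,y)\le\kappa$. The $z_n$ lie in $K'$, and any limit point proves (1). For (2), apply (1) twice, for $K'$ and with smaller precisions. ∎

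Fix $p\in X$. By Whitney's theorem [Wh], there are $\rho\in(0,1)$ and a set $\Sigma\ni p$ such that $(x,t)\mapsto\varphi_tx$ is a homeomorphism from $\Sigma\times(-\rho,\rho)$ onto an open set. Successive visits to $\Sigma$ are at least $2\rho$ apart. We take $\Sigma$ relatively compact in a larger such section. Fix $\varepsilon<\rho/2$ such that $3\varepsilon$ satisfies (A2) for $t_0=\rho/2$.

A *segment* $c=(x,T)$ is an orbit piece of length $\ell(c)=T\ge0$ with $x,\varphi_Tx\in\Sigma$. It is *trivial* if $T=0$. An *arc* is a segment, or the forward or backward ray of a point of $\Sigma$. For segments put
$$D\big((x,T),(y,S)\big)=|T-S|+d_{[0,\min(T,S)]}(x,y).$$
For forward rays put $D=d^+$, and for backward rays put $D=d^-$.

**Lemma 2.2.** *For every $\kappa>0$ there is $\eta>0$ with the following property. If two arcs of the same type have $D\le\varepsilon$ and their corresponding endpoints are $\eta$-close, then $D\le\kappa$.*

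*Proof.* Consider segments $(x,T)$ and $(y,S)$, and put $x'=\varphi_Tx$. Splice the backward ray of $x$, the segment $(y,S)$ and the forward ray of $x'$, with precision $\kappa'\le\varepsilon$. By (A1), the resulting point $z$ satisfies $d_{\mathbb R}(z,x)\le3\varepsilon$. So $z=\varphi_sx$ with $|s|\le\rho/2$. Then
$$d(\varphi_sx,x)\le\kappa',\qquad d(\varphi_{s+S-T}x',x')\le\kappa',\qquad |s+S-T|\le\rho .$$
No point of the compact set $\overline\Sigma$ has a period in $(0,\rho]$. Hence $s$ and $S-T$ tend to zero uniformly with $\kappa'$. Finally, $d_{[0,S]}(x,y)\le|s|+\kappa'$. For rays, omit one of the splicings. ∎

Fix $\delta<\varepsilon/100$ so small that the integrals of $F$ over segments with $D\le\delta$ differ by a bounded amount. If $G=b\mathbb Z$, require also $\delta<b/2$. Shrink $\Sigma$ so that $D\le\varepsilon$ implies $D\le\delta$, and write $c\sim e$ when $D(c,e)\le\varepsilon$. This is an equivalence relation, it is closed under limits, and it obeys two rules.

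- **(R1)** Let $c_1c_2$ and $e_1e_2$ be concatenations of arcs, where $c_i$ and $e_i$ are equivalent segments for one index $i$. Then the concatenations are equivalent if and only if the other two factors are.
- **(R2)** Points of $\Sigma$ with equivalent forward rays and equivalent backward rays are equal. Equivalent segments with the same initial point are equal.

Transitivity of $\sim$ and (R1) hold because the triangle inequality and (A1) give $D\le20\delta<\varepsilon$. Rule (R2) follows from (A2) and the spacing of visits to $\Sigma$.

For $x,y\in\Sigma$ near $p$, splice and then flow a short time onto $\Sigma$. This gives a point $[x,y]$ whose forward ray is equivalent to that of $x$ and whose backward ray is equivalent to that of $y$. It is unique by (R2), and it tends to $p$ as $x,y\to p$. By closedness of $\sim$ and local compactness, the bracket is continuous near $(p,p)$.

Thus $x\mapsto([x,p],[p,x])$ identifies an open neighbourhood of $p$ in $\Sigma$ with a product $\hat A\times\hat B$ of locally compact subsets of $\Sigma$. Its inverse is the bracket. We replace $\Sigma$ by this neighbourhood and call the two coordinates the *future* and the *past*. Two points have the same future exactly when their forward rays are equivalent, and similarly for the past.

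**Lemma 2.3.** *There is an open rectangle $R=A\times B\ni p$, relatively compact in $\Sigma$, with the following properties. For every segment $c$ from $R$ to $R$ and every $(\alpha,\beta)\in R$, there is a unique segment $c(\alpha,\beta)\sim c$ with initial past $\beta$ and terminal future $\alpha$. It runs*
$$\text{from }(c^+\alpha,\ \beta)\text{ to }(\alpha,\ c^-\beta),$$
*where $c^+:A\to\hat A$ and $c^-:B\to\hat B$ are continuous open maps depending only on the class of $c$. The diameters of $c^+(A)$ and $c^-(B)$ tend to zero uniformly as $\ell(c)\to\infty$.*

*Proof.* For trivial $c$, take the trivial segment at $(\alpha,\beta)$. Otherwise, splice $c$ between the backward and forward rays of $(\alpha,\beta)$, and move the ends onto $\Sigma$. For small $R$ this gives the required segment, with endpoints in a fixed compact subset of $\Sigma$.

By (R1), its initial future depends only on $\alpha$ and the class of $c$. Likewise its terminal past depends only on $\beta$ and that class. Uniqueness follows from (R2). Continuity follows from uniqueness, compactness and closedness of $\sim$.

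Let $A'\subset A$ be open. Then $c^+(A')\times B$ is the set of initial points of segments equivalent to $c$ with initial past in $B$ and terminal future in $A'$. These conditions persist when the initial point is perturbed, so $c^+$ is open.

Finally, let $\ell(c_n)\to\infty$ and $\alpha_n,\alpha_n'\in A$. Along any subsequence on which the initial points of $c_n(\alpha_n,p)$ and $c_n(\alpha'_n,p)$ converge, the two limits have the same past and satisfy $d^+\le\delta$. So they coincide, and $\operatorname{diam}c_n^+(A)\to0$. The arguments for $c^-$ are symmetric. ∎

Call a segment $c$ from $R$ to $R$ *inner* if $c^+(A)\subset A$ and $c^-(B)\subset B$. We use two operations, together with their mirror images under time reversal.

**Composition.** Let $c,e,f$ be segments from $R$ to $R$, with $c$ inner. Suppose $f$ is the concatenation of a segment equivalent to $c$ and a segment equivalent to $e$. By (R1) and uniqueness,
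$$f(\alpha,\beta)=c(e^+\alpha,\beta)\;e(\alpha,c^-\beta)\qquad\text{whenever }e^+\alpha\in A. \tag{2.1}$$
For any two inner segments $c,e$, the right side defines a class $ce$ of inner segments. It satisfies $(ce)^+=c^+e^+$ and $(ce)^-=e^-c^-$, and its members have length within $3\delta$ of $\ell(c)+\ell(e)$.

**Cancellation.** Let $c,f$ be inner, with $\ell(c)\le\ell(f)$ and $c^+\alpha'=f^+\alpha$. Let $\beta\in B$. The segments $c(\alpha',\beta)$ and $f(\alpha,\beta)$ start at the same point. Since $2\delta<2\rho$, the first is an initial part of the second. The remaining segment $e$ runs from $(\alpha',c^-\beta)$ to $(\alpha,f^-\beta)$, and
$$e^+\alpha=\alpha',\qquad \ell(e)\ge\ell(f)-\ell(c)-2\delta,\qquad f^+=c^+e^+\ \text{ on }(e^+)^{-1}(A). \tag{2.2}$$

## 3. A first-return coding

**Proposition 3.1.** *Suppose $p$ is non-periodic and recurrent in both time directions. There are arbitrarily small open rectangles $V=V^+\times V^-\ni p$, relatively compact in $R$, such that every segment $c$ from $V$ to $V$ is inner and satisfies $c^+(V^+)\subset V^+$ and $c^-(V^-)\subset V^-$.*

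We call such a $V$ a *Markov rectangle*.

*Proof.* **Step 1: four nested rectangles.** Let $A(t)$ and $B(t)$ be the open $t$-balls about $p$ in $\hat A$ and $\hat B$. Choose $s>0$, as small as we like, with $A(5s)\subset A$ and $B(5s)\subset B$. Choose $T_0$ such that the diameters in Lemma 2.3 are less than $s$ when $\ell(c)\ge T_0$.

Since $p$ is non-periodic, there is an open rectangle $O=O^+\times O^-\subset A(s)\times B(s)$ about $p$ such that nontrivial segments from $O$ to $O$ are longer than $T_0+1$. All segments from $O$ to $O$ are then inner.

By recurrence, there is a segment $k$ from $p$ to $O$ so long that $k^+(A)\subset O^+$. Likewise there is a segment $l$ from $O$ to $p$ with $l^-(B)\subset O^-$. For $1\le i\le4$ put
$$A_i=k^+(A(is)),\qquad B_i=l^-(B(is)),\qquad O_i=A_i\times B_i .$$
These are nested open neighbourhoods of $p$ contained in $O$. We claim that, for $i\le3$ and every nontrivial $c$ from $O$ to $O$,
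$$\begin{aligned}c^+(A_4)\cap A_i\ne\emptyset&\ \Longrightarrow\ c^+(A_4)\subset A_{i+1},\\ c^-(B_4)\cap B_i\ne\emptyset&\ \Longrightarrow\ c^-(B_4)\subset B_{i+1}.\end{aligned}\tag{3.1}$$
Indeed, suppose $(ck)^+\alpha=k^+\alpha'$ with $\alpha'\in A(is)$. Cancelling $k$ from $ck$ gives $e$ with $e^+\alpha=\alpha'$ and $\ell(e)\ge T_0$. Hence $e^+(A)\subset A((i+1)s)$, and
$$c^+(A_4)\subset c^+k^+(A)=k^+e^+(A)\subset A_{i+1}.$$
The second implication is symmetric.

**Step 2: chains stay small.** Call a family of sets *connected* if its intersection graph is connected. We prove the following by induction on $n$.

*Let $c_1,\dots,c_n$ be segments from $O_4$ to $O_3$, with $c_1$ trivial. If the family $\{c_j^+(A_1)\}$ is connected, then its union lies in $A_2$.*

The case $n=1$ is clear. For $n>1$ we may assume that only $c_1$ is trivial. Delete $c_1$, and consider one connected component of what remains, given by $f_1,\dots,f_q$ with $q<n$. Number these so that $c=f_1$ is the shortest and each $f_j^+(A_1)$, $j>1$, meets an earlier one.

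We construct segments $e_1,\dots,e_q$ from $O_4$ to $O_3$, with $e_1$ trivial, such that:

- $f_j^+=c^+e_j^+$ on $A_1$;
- $e_j^+(A_1)\subset A_2$;
- for $j>1$, the set $e_j^+(A_1)$ meets some $e_i^+(A_1)$ with $i<j$.

Suppose $e_1,\dots,e_{j-1}$ are given. Then $f_j^+\alpha=c^+\alpha'$ for some $\alpha\in A_1$ and $\alpha'\in e_i^+(A_1)\subset A_2$, with $i<j$. Let $\beta\in B_4$ be the initial past of $f_j$. Cancellation gives $e_j$ from $(\alpha',c^-\beta)$ to $(\alpha,f_j^-\beta)$.

Here $f_j^-\beta\in B_3$, because it is the terminal past of $f_j$. Also $c^-\beta\in B_4$ by (3.1), because $c^-(B_4)$ contains the terminal past of $c$, which lies in $B_3$. So $e_j$ runs from $O_4$ to $O_3$. Since $e_j^+\alpha=\alpha'$, the induction hypothesis applies to $e_1,\dots,e_j$ and gives $e_j^+(A_1)\subset A_2$. Then (2.2) gives $f_j^+=c^+e_j^+$ on $A_1$.

The union of the component therefore lies in $c^+(A_2)$. It meets $A_1$, so by (3.1) it lies in $A_2$.

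**Step 3: the rectangle.** Call a segment $c$ from $O_3$ to $O_3$ *good* if $c^+(A_3)\subset A_3$ and $c^-(B_3)\subset B_3$. The composition of two good segments has a good representative: take $(\alpha,\beta)\in O_3$ in (2.1). By (3.1), every segment from $O_2$ to $O_2$ is good.

Let $V^+$ be the union of the connected component of $A_1$ in the family $\{c^+(A_1):c\text{ good}\}$. Define $V^-$ symmetrically. These sets are open, and $O_1\subset V\subset O_2$ by Step 2 and its mirror image.

A segment $c$ from $V$ to $V$ is good. So $c^+$ maps the component defining $V^+$ to a connected subfamily of the same family. The union $c^+(V^+)$ of this subfamily contains the initial future of $c$, which lies in $V^+$. Hence $c^+(V^+)\subset V^+$. Similarly $c^-(V^-)\subset V^-$. ∎

Call a point *transitive* if both its half-orbits are dense. By (A3) and Baire's theorem, such points are dense in $X$ and in every section. They satisfy the hypothesis of Proposition 3.1.

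Fix a Markov rectangle $V$. Let $\mathcal A$ be the set of classes of first-return segments from $V$ to $V$, and let $\Omega=\mathcal A^{\mathbb Z}$, with shift $\sigma$ and Birkhoff sums $S_n$.

If $c$ is a first-return segment, then so is $c(\alpha,\beta)$ for every $(\alpha,\beta)\in V$. Otherwise (2.1) and Proposition 3.1 would split $c$ itself at a point of $V$. So for $a\in\mathcal A$, the set $a^+(V^+)\times V^-$ consists of the points whose first return has class $a$. These sets are open and disjoint, so $\mathcal A$ is countable.

Define $\pi(\omega)=(\alpha(\omega),\beta(\omega))$ by
$$\{\alpha(\omega)\}=\bigcap_{n\ge0}\omega_0^+\cdots\omega_n^+(\overline{V^+}),\qquad\{\beta(\omega)\}=\bigcap_{n\ge1}\omega_{-1}^-\cdots\omega_{-n}^-(\overline{V^-}).$$
A composition of $n$ letters has length at least $2\rho n$. By Lemma 2.3, these nested compact sets shrink uniformly to points, so $\pi$ is well defined and uniformly continuous.

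The segment $c_\omega=\omega_0(\alpha(\sigma\omega),\beta(\omega))$ runs from $\pi(\omega)$ to $\pi(\sigma\omega)$. In particular, periodic sequences give periodic orbits. Put
$$r(\omega)=\ell(c_\omega)\ge2\rho,\qquad\psi(\omega)=\int_{c_\omega}(F-P),\qquad\Omega_0=\{\omega:\pi(\sigma^n\omega)\in V\text{ for all }n\}.$$

**Proposition 3.2.**

1. *The map $\pi$ is a bijection from $\Omega_0$ onto the set of points of $V$ that return infinitely often in both directions. It conjugates $\sigma$ to the first return map, and $r$ is the return time. Its image is dense in $V$, and $\#\mathcal A\ge2$.*
2. *There is a word $u_*$ such that every sequence containing $u_*$ infinitely often in both directions lies in $\Omega_0$.*
3. *There are finite numbers $v_k\downarrow0$, $k\ge0$, such that if $\omega_i=\omega_i'$ for $-k\le i<n+k$, then*
$$|S_nr(\omega)-S_nr(\omega')|\le\min(\delta,v_k),\qquad|S_n\psi(\omega)-S_n\psi(\omega')|\le v_k. \tag{3.2}$$

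*Proof.* (1) A point with itinerary $\omega$ lies in the sets defining $\pi(\omega)$. Conversely, for $\omega\in\Omega_0$ each $c_{\sigma^n\omega}$ is a first-return segment, so $\pi(\omega)$ has itinerary $\omega$. The image contains the transitive points of $V$, which are dense in $V$ and non-periodic.

(2) Take $\xi\in\Omega_0$. For large $k$, we have $\xi_0^+\cdots\xi_k^+(\overline{V^+})\subset V^+$ and $\xi_{-1}^-\cdots\xi_{-k}^-(\overline{V^-})\subset V^-$. Since every letter preserves $V^\pm$, the word $u_*=\xi_{-k}\cdots\xi_k$ works.

(3) The concatenations $c_\omega\cdots c_{\sigma^{n-1}\omega}$ and $c_{\omega'}\cdots c_{\sigma^{n-1}\omega'}$ are equivalent by (R1). Their corresponding endpoints become uniformly close as $k\to\infty$. Apply Lemma 2.2 and the Walters condition. ∎

For a word $w$ with $|w|=n$ letters, let $w^\infty$ be the periodic sequence beginning with $w$. Put $\ell(w)=S_nr(w^\infty)\in G$ and $W(w)=\exp S_n\psi(w^\infty)$. Then
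$$W(ww')\asymp W(w)W(w'),\qquad|\ell(ww')-\ell(w)-\ell(w')|\le2\delta,\qquad|\log W(w)|\le C\ell(w). \tag{3.3}$$

The next lemma controls periodic orbits that need not meet $V$.

**Lemma 3.3.** *Let $K$ be compact and let $\kappa>0$ be small. To each $x\in K$ and $T>0$ with $\varphi_Tx=x$ one can assign a word $w=w(x,T)$ so that the following hold.*

1. *$|\ell(w)-T|\le C$ and $W(w)\ge C^{-1}\exp\int_0^T(F-P)(\varphi_tx)\,dt$.*
2. *If the orbit of $x$ is at distance more than $\kappa$ from $V$, then $|w|\le C$.*
3. *Let $E\subset K$ be a set of periodic points with $x'\notin\varphi_{[-1,1]}x$ for distinct $x,x'\in E$. With $T$ the least period, the assignment is at most $C$-to-one on $E$.*

*Moreover, the numbers $\ell(w)$, over all words, generate a dense subgroup of $G$.*

*Proof.* Assume $\kappa<\delta$. Cover $K$ by finitely many small balls. For each ball, use (A3) to choose an orbit piece from very near $p$ to the ball, and another from the ball to very near $p$, both of length at least $1$. Splice $\varphi_{[0,T]}x$ between the two pieces belonging to a ball containing $x$, and move the ends onto $V$.

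This gives a segment $c(x,T)$ from $V$ to $V$ with endpoints within $\kappa$ of $p$. Up to an error $\kappa$, its length is $T$ plus the lengths of the two pieces. From some time $s\le C$ it $\kappa$-shadows $\varphi_{[0,T]}x$. Let $w$ record its successive returns to $V$.

By (R1), $c(x,T)$ is equivalent to the closed segment $(\pi(w^\infty),\ell(w))$. With the Walters condition, this gives (1). In case (2), returns occur only during the two connecting pieces, which have bounded length.

For (3), suppose $(x,T)$ and $(x',T')$ give the same word, with $|s-s'|\le\delta$ and $0\le T'-T\le\delta$. Then $d_{[0,T]}(x,x')\le4\delta$. By (A1) and periodicity, $d(\varphi_tx,\varphi_{tT'/T}x')\le5\delta$ for all $t$. So $x'\in\varphi_{[-1,1]}x$ by (A2). For a given word, $s$ and $T$ range over intervals of bounded length, and (3) follows.

For the last assertion, fix a point $x$ of period $T$ and let $w_n=w(x,nT)$. The point $\pi(w_n^\infty)$ lies in $w_n^+(A)\times w_n^-(B)$. The first factor contains the initial future of $c(x,nT)$, and the second contains its terminal past. So $\pi(w_n^\infty)$ is close to $p$ when $\kappa$ is small and $n$ is large. By Lemma 2.2, $\ell(w_n)$ is then close to $\ell(c(x,nT))$. Hence $\ell(w_{n+1})-\ell(w_n)$ can be made arbitrarily close to $T$. ∎

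## 4. Uniqueness

Say that an ergodic measure $\mu$ *sees* $V$ if $\mu(\varphi_{(-\rho,\rho)}V)>0$. By Proposition 3.2(1), these measures are exactly the suspensions of ergodic probability measures $\nu$ on $\Omega_0$ with $\nu(r)<\infty$. Abramov's formula gives
$$h(\mu)+\mu(F)-P=\frac{h(\nu)+\nu(\psi)}{\nu(r)}. \tag{4.1}$$
Put $Z_n=\sum_{|w|=n}W(w)$.

**Lemma 4.1.** $\sup_nZ_n<\infty$.

*Proof.* Let $E$ be a finite set of words of length $n$, one of which contains $u_*$. Put $Z_E=\sum_{w\in E}W(w)$. Concatenate independent words with probabilities $W(w)/Z_E$, and average over the $n$ shifts. This gives an ergodic measure $\nu$ on $\Omega_0$ with
$$n\big(h(\nu)+\nu(\psi)\big)\ge\log Z_E-v_0.$$
The left side is nonpositive by (4.1). So $Z_n\le e^{v_0}$ for $n\ge|u_*|$. Smaller $n$ are handled by (3.3). ∎

For every $\nu$ as in (4.1),
$$-\log Z_n\ \le\ \sum_{|w|=n}\nu[w]\log\frac{\nu[w]}{W(w)}\ \le\ v_0-n\big(h(\nu)+\nu(\psi)\big). \tag{4.2}$$
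The first inequality is Jensen's. Since $\sum\nu[w]\,|\log W(w)|<\infty$, it shows that the partition into $n$-cylinders has finite entropy. That entropy is at least $nh(\nu)$, and (3.2) gives the second inequality.

Call $V$ *recurrent* if $\inf Z_n>0$. If $V$ is not recurrent, then $Z_{n+n'}\le CZ_nZ_{n'}$ implies $\sum_nZ_n<\infty$.

### The Gibbs measure

Assume that $V$ is recurrent, and let $Y=\mathcal A^{\{0,1,\dots\}}$. We first pass to functions on $Y$ by Sinai's argument, in the form of [Bo]. Obtain $\omega^*$ from $\omega$ by replacing all negative coordinates with a fixed letter. The series
$$\Delta(\omega)=\sum_{j\ge0}\big(\psi(\sigma^j\omega)-\psi(\sigma^j\omega^*)\big)$$
converges uniformly by (3.2), and its sum is bounded and uniformly continuous. So $\tilde\psi=\psi-\Delta+\Delta\circ\sigma$ is a function on $Y$ satisfying the estimate (3.2), after enlarging $v_k$.

If $G=\mathbb R$, the same construction replaces $r$ by a function $\tau$ on $Y$, with $\tau\ge2\rho-2\delta\ge\rho$.

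If $G=b\mathbb Z$, put $\tau(y)=\ell(y_0)$. Since $2\delta<b$, (3.3) shows that $\ell$ is additive on words. So the Birkhoff sums of $r-\tau$ are bounded by $\delta$, and $r-\tau$ is the coboundary of the bounded Borel function $\limsup_n S_n(r-\tau)$.

In both cases, $\tau\ge\rho$ takes values in $G$ and differs from $r$ by a bounded coboundary.

Let $\mathcal L\xi(y)=\sum_ae^{\tilde\psi(ay)}\xi(ay)$. We have $\mathcal L^n1\asymp Z_n\asymp1$, and $\log\mathcal L^n1$ varies by at most $v_k$ on $k$-cylinders. A subsequence of the Cesàro averages of $\mathcal L^n1$ therefore converges pointwise to a function $\xi_0$ with the same bounds. Dominated convergence gives $\mathcal L\xi_0=\xi_0$.

Put $g=e^{\tilde\psi}\xi_0/(\xi_0\circ\sigma)$, so that $\sum_ag(ay)=1$. For a word $w$, write
$$g_w(y)=\prod_{j<|w|}g(\sigma^j(wy)),\qquad\tau_w(y)=S_{|w|}\tau(wy).$$
Then $g_w(w^\infty)=W(w)$ and $\tau_w(w^\infty)=\ell(w)$. After enlarging $v_k$ again,
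$$|\log g_w(y)-\log g_w(y')|\le v_k,\qquad|\tau_w(y)-\tau_w(y')|\le v_k \tag{4.3}$$
whenever $y$ and $y'$ share their first $k\ge0$ letters. In particular $g_w\asymp W(w)$.

Consider the Markov chain that moves from $y$ to $ay$ with probability $g(ay)$. It is Feller, and its laws from a fixed starting point are tight, because $g_w\le CW(w)$ and $Z_n<\infty$. So it has a stationary probability measure $\lambda$:
$$\int\xi\,d\lambda=\sum_{|w|=n}\int g_w(y)\,\xi(wy)\,d\lambda(y). \tag{4.4}$$
This measure is $\sigma$-invariant, and $\lambda[w]\asymp W(w)$. It is ergodic, since $\lambda([w]\cap\sigma^{-|w|}E)\ge C^{-1}\lambda[w]\lambda(E)$ for all Borel sets $E$. We also write $\lambda$ for its invariant extension to $\Omega$. This has full support, so $\lambda(\Omega_0)=1$ by Proposition 3.2(2).

**Proposition 4.2.** *An ergodic equilibrium state that sees $V$ exists if and only if $V$ is recurrent and $\lambda(r)<\infty$. In that case it is the suspension of $\lambda$, and it has full support.*

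*Proof.* Let $\nu$ be induced by such an equilibrium state. By (4.1) and (4.2), $Z_n\ge e^{-v_0}$, so $V$ is recurrent. Since $\lambda[w]\asymp W(w)$, (4.2) also bounds the relative entropy of $\nu$ with respect to $\lambda$ on the coordinates $-n,\dots,n$, uniformly in $n$. The martingale of densities is thus uniformly integrable. Hence $\nu\ll\lambda$, and $\nu=\lambda$ by ergodicity.

Conversely, suppose $V$ is recurrent and $\lambda(r)<\infty$. Then
$$-\sum_{|w|=n}\lambda[w]\log\lambda[w]=-n\lambda(\psi)+O(1).$$
So $h(\lambda)+\lambda(\psi)=0$, and the suspension of $\lambda$ is an equilibrium state. Its support is invariant and contains $V$, so it has nonempty interior. By (A3) it is $X$. ∎

**Proof of Theorem A(1).** Almost every ergodic component of an equilibrium state is an equilibrium state. So it suffices to consider ergodic ones.

Suppose one is carried by a periodic orbit $\gamma$. Then $W(\gamma)=1$. Choose a Markov rectangle at positive distance from $\gamma$, and a point $x\in\gamma$. By Lemma 3.3(1) and (2), the words $w(x,n\ell(\gamma))$, $n\ge1$, form an infinite set. They have boundedly many letters, and their weights are bounded below. This contradicts Lemma 4.1.

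So the support of any ergodic equilibrium state contains a non-periodic point that is recurrent in both directions. The measure sees a Markov rectangle at that point, and therefore has full support by Proposition 4.2. It then sees every Markov rectangle, and Proposition 4.2 gives uniqueness. ∎

We have also shown that, **for every Markov rectangle $V$,**
$$\text{an equilibrium state exists}\iff V\text{ is recurrent and }\sum_{a\in\mathcal A}\ell(a)W(a)<\infty. \tag{4.5}$$

## 5. A renewal theorem

Assume that $V$ is recurrent. For a word $u$, possibly empty, and $\chi\in C_c(\mathbb R)$, put
$$H(y,T)=\sum_wg_w(y)\,1_{[u]}(wy)\,\chi(\tau_w(y)-T).$$
The sum runs over all words, including the empty one.

**Lemma 5.1.** *The function $H$ is bounded. As $T\to\infty$ in $G$, uniformly in $y$,*
$$H(y,T)\longrightarrow\frac{\lambda[u]}{\lambda(\tau)}\int_G\chi .$$
*The limit is $0$ if $\lambda(\tau)=\infty$.*

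*Proof.* The function $H$ is the expectation of a sum along the Markov chain. This sum has boundedly many nonzero terms, because $\tau\ge\rho$. So $H$ is bounded, and by (4.3) it is uniformly continuous.

Let $L=\limsup_{T\to\infty,\,T\in G}\sup_yH(y,T)$. Choose $y_j$ and $T_j\to\infty$ in $G$ with $H(y_j,T_j)\to L$. For fixed $n$, the Markov property gives
$$H(y,T)=\sum_{|w|=n}g_w(y)\,H(wy,T-\tau_w(y))+o(1),$$
uniformly in $y$. The weights sum to $1$ and are comparable to the summable numbers $W(w)$. Along our sequence, each value of $H$ on the right has upper limit at most $L$. Therefore
$$H(wy_j,\,T_j-\tau_w(y_j))\to L\qquad\text{for every word }w. \tag{5.1}$$

*Claim.* Given a word $z$ and $\kappa>0$, there is $t_0$ with the following property. For each $t\in G$ with $t\ge t_0$, there is a finite set of words beginning with $z$ that contains, for every $y$, a word $w$ with $|\tau_w(y)-t|<\kappa$.

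To prove this, use Lemma 3.3 to choose $w_1,\dots,w_q$ whose lengths $\ell(w_i)$ generate a $\kappa/4$-dense subgroup of $G$. Their nonnegative integer combinations are then $\kappa/2$-dense in a half-line of $G$. For $\mathbf n=(n_1,\dots,n_q)$, let
$$w(\mathbf n)=z\,w_1^{N+n_1}\cdots w_q^{N+n_q}.$$
By (4.3), inserting $w_i^{n_i}$ in front of a block $w_i^N$ changes the sum of $\tau$ by $n_i\ell(w_i)$, up to an error $2v_N$. Hence
$$\Big|\tau_{w(\mathbf n)}(y)-\tau_{w(\mathbf 0)}(y)-\sum_i n_i\ell(w_i)\Big|\le2qv_N .$$
Fix $N$ with $2qv_N<\kappa/2$. Since $\tau_{w(\mathbf 0)}$ is bounded, the claim follows.

Now fix $\kappa>0$. Let $k$ be large, and let $Y'$ be any finite union of $k$-cylinders. By (5.1), the claim and uniform continuity, there is $t_0\in G$ such that
$$\limsup_j|H(y,T_j-t_0-t)-L|\le\kappa\qquad(y\in Y',\ t\in G,\ t\ge0). \tag{5.2}$$

The intervals $[S_n\tau,S_{n+1}\tau)$ partition $[0,\infty)$. So (4.4) gives, for large $T\in G$,
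$$\int_Y\int_{G\cap[0,\tau(y))}H(y,T-t)\,dt\,d\lambda(y)=\lambda[u]\int_G\chi .$$
Take $T=T_j-t_0$ and use (5.2). If $\lambda(\tau)<\infty$, we get
$$\Big|\lambda[u]\int_G\chi-L\lambda(\tau)\Big|\le\kappa\lambda(\tau)+2\|H\|_\infty\int_{Y\setminus Y'}\tau\,d\lambda .$$
The right side can be made arbitrarily small, so $L$ has the stated value. Applying this also to $-\chi$ gives uniform convergence.

If $\lambda(\tau)=\infty$, we may assume $\chi\ge0$. Fatou's lemma gives $(L-\kappa)\int_{Y'}\tau\,d\lambda\le\lambda[u]\int_G\chi$ for every $Y'$. Hence $L=0$. ∎

## 6. Periodic orbits

For each fixed $C_0$, the sum
$$\sum_{|\ell(w)-T|\le C_0}W(w) \tag{6.1}$$
is bounded in $T$, and it tends to zero if there is no equilibrium state. For non-recurrent $V$, this holds because $\sum_wW(w)<\infty$. For recurrent $V$, it follows from Lemma 5.1 and (4.5).

**Proof of Theorem A(4).** In each $\gamma\cap K$, choose a maximal set of points with $x'\notin\varphi_{[-1,1]}x$ for distinct $x,x'$. It has at least $\ell(\gamma\cap K)/2$ elements, and at least one if $\gamma$ meets $K$. By Lemma 3.3(1) and (3),
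$$\sum_{\gamma\cap K\ne\emptyset,\ |\ell(\gamma)-T|\le1}W(\gamma)\big(1+\ell(\gamma\cap K)\big)\le C\sum_{|\ell(w)-T|\le C}W(w). \tag{6.2}$$
The right side tends to zero. ∎

**Proof of Theorem A(3).** We may assume $\chi\ge0$. Take a Markov rectangle $V\subset K$ at a transitive point $p$ in the interior of $K$. Define measures on $\Omega$ by
$$\Lambda_T=\sum_{w\ne\emptyset}W(w)\,\chi(\ell(w)-T)\,\delta_{w^\infty}.$$
Words with a bounded number of letters contribute total mass tending to zero, since each $Z_n$ is finite.

*Step 1: symbolic equidistribution.* Let $Q$ be the cylinder with the word $u'$ at positions $-k,\dots,-1$ and the word $u$ at positions $0,\dots,k-1$. Fix $y\in[u]$. If $|w|\ge2k$, then $w^\infty\in Q$ exactly when $w=w'u'$ and $w'$ begins with $u$. By (4.3) and (4.4), for such $w$,
$$W(w)=e^{\pm v_k}g_{u'}(y)\,g_{w'}(u'y),\qquad\ell(w)=\tau_{u'}(y)+\tau_{w'}(u'y)\pm v_k,$$
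and $\lambda(Q)=e^{\pm v_k}g_{u'}(y)\lambda[u]$. Here $\pm v_k$ denotes an error of size at most $v_k$.

Let $\chi_k^-(t)$ and $\chi^+_k(t)$ be the minimum and maximum of $\chi$ on $[t-v_k,t+v_k]$. Lemma 5.1 shows that all limit points of $\Lambda_T(Q)$ lie between
$$e^{-2v_k}\frac{\lambda(Q)}{\lambda(r)}\int_G\chi_k^-\qquad\text{and}\qquad e^{2v_k}\frac{\lambda(Q)}{\lambda(r)}\int_G\chi_k^+ .$$
By (3.3) and the boundedness of (6.1), words with $|w|\ge2k$ give $Q$ mass at most $C\lambda(Q)$. We may therefore sum these estimates over the $Q$ contained in a fixed cylinder, and then let $k\to\infty$. It follows that $\Lambda_T$ converges on every cylinder, and in total mass, to $(\int_G\chi)\,\lambda/\lambda(r)$. So it converges weakly.

The function $\hat\zeta(\omega)=\int_{c_\omega}\zeta$ is continuous, and $|\hat\zeta(\omega)|\le C\ell(\omega_0)$. It is uniformly integrable for the measures $\Lambda_T$, because $\Lambda_T[a]\le CW(a)$ and (4.5) holds. Thus
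$$\Lambda_T(\hat\zeta)\to\frac{\lambda(\hat\zeta)}{\lambda(r)}\int_G\chi=m(\zeta)\int_G\chi . \tag{6.3}$$

*Step 2: orbits meeting $V$.* By Proposition 3.2(1), the primitive words with $w^\infty\in\Omega_0$ contribute to $\Lambda_T(\hat\zeta)$ exactly
$$\sum_{\gamma\cap V\ne\emptyset}\chi(\ell(\gamma)-T)\,W(\gamma)\int_\gamma\zeta .$$
Every other word avoids $u_*$ or is a proper power. It suffices to show that $\ell(w_0)W(w)$ is summable over those words, where $w_0$ is the first letter. Their contribution then tends to zero.

Since $\inf g_{u_*}>0$, the words of length $n$ avoiding $u_*$ have total weight at most $C\theta^n$, for some $\theta<1$. Splitting off the first letter and using (4.5) handles these words.

Since $\#\mathcal A\ge2$, we may also assume $g\le\theta$. Then $W(w^j)=W(w)^j\le\theta^{(j-1)|w|}W(w)$. Together with $\sum_{|w|=n}\ell(w_0)W(w)\le C$, this handles the proper powers.

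*Step 3: orbits meeting $K$ but not $V$.* These orbits avoid the neighbourhood $\varphi_{(-\rho,\rho)}V$ of $p$. So they stay at a uniformly positive distance from a smaller Markov rectangle $V'$ at $p$. Apply Lemma 3.3 to $V'$, using one point of $K$ on each orbit. With words in the alphabet of $V'$, we get
$$\sum_{\gamma\cap K\ne\emptyset,\ \gamma\cap V=\emptyset}\ell(\gamma)W(\gamma)\le C\sum_{|w|\le C}\ell(w)W(w).$$
This is finite by (3.3) and (4.5) for $V'$. So the contribution of these orbits tends to zero, and (6.3) completes the proof. ∎

**Proof of Corollary B.** Take $F=0$. If $h=0$, then $Z_n\ge2^n$, which contradicts Lemma 4.1. The bound (6.2) holds whether or not $m$ exists, and gives $h_{\rm Gur}\le h$. (Counting iterates, as in [FSV], changes counts by at most a polynomial factor.) The reverse inequality is (F2).

If there is no measure of maximal entropy, sum Theorem A(4) over unit windows. This shows that the limit in (1.1) is zero for every $K$. If $m$ exists, then (1.1) follows from Theorem A(3), with $0\le\zeta\le1_K$ and $\zeta\neq0$. The statement on entropies follows from ergodicity and (F1).

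For the count, let $n_K=\sum_{\gamma\cap K\ne\emptyset}\ell(\gamma)e^{-h\ell(\gamma)}\delta_{\ell(\gamma)}$. By Theorem A(3) with $\zeta=1$, its translates by $-T$ converge vaguely to the Haar measure of $G$. It is locally finite by (6.2), so its masses on unit intervals are bounded. The number of orbits in question is therefore
$$\int_{(0,T]}\frac{e^{ht}}t\,dn_K(t)\sim\frac{e^{hT}}T\int_{G\cap(-\infty,0]}e^{ht}\,dt .$$
The last integral is $1/h$ or $b/(1-e^{-hb})$. The same computation with general $\zeta$ shows that the average of $\ell(\gamma)^{-1}\int_\gamma\zeta$ over these orbits tends to $m(\zeta)$. ∎

## 7. The Bernoulli property

We use two theorems of Ornstein [Or]. A very weak Bernoulli finite partition generates a Bernoulli factor. An automorphism generated by an increasing sequence of Bernoulli factors is Bernoulli.

**Proof of Theorem A(2).** The system $(\varphi,m)$ is isomorphic to the suspension of $(\Omega,\lambda,\sigma)$ with roof $\tau$. The group $G$ acts on
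$$\Omega^\tau=\{(\omega,s):s\in G,\ 0\le s<\tau(\omega)\}$$
and preserves the normalized product measure. If $G=b\mathbb Z$, the flow is the suspension with roof $b$ of the time-$b$ map of $\Omega^\tau$. So it suffices to show that the time-$(-t)$ map $S$ of $\Omega^\tau$ is Bernoulli for each $t\in G$ with $t>0$.

Let $\Xi_T$ be the image of a point under the time-$(-T)$ map, with its negative coordinates forgotten. Given $\Xi_0=(y,s)$, the letters $\omega_{-1},\omega_{-2},\dots$ are produced by the Markov chain of Section 4.

A *box* is a set $[u]\times J$, where $u$ is a nonempty word and $J$ is an interval of $G\cap[0,\inf_{[u]}\tau)$. For $T\ge0$,
$$\mathbb P\big(\Xi_T\in[u]\times J\ \big|\ \Xi_0=(y,s)\big)=\sum_wg_w(y)\,1_{[u]}(wy)\,1_J(\tau_w(y)+s-T).$$
Approximate $1_J$ by continuous functions. Lemma 5.1 shows that this probability converges to the stationary measure of the box.

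Let $\mathcal Q$ be a partition generated by finitely many boxes. Fix an initial state $z$ and $\kappa>0$. Take $k$ larger than the lengths of the words defining $\mathcal Q$, with $v_k<\kappa$. For large $k$, there are finitely many disjoint boxes with $|u|=k$ and $\operatorname{diam}J\le\kappa$ whose total measure exceeds $1-\kappa$.

For large $T$, we can couple the process $\Xi$ started at $z$ with a stationary process $\Xi'$ so that $\Xi_T$ and $\Xi'_T$ lie in the same one of these boxes with probability greater than $1-2\kappa$. Given two such states, (4.3) shows that the laws of the two infinite sequences of subsequent letters have density ratio between $e^{-v_k}$ and $e^{v_k}$. So we can make these sequences equal with conditional probability at least $1-\kappa$.

On this event, (4.3) shows that after time $T$ the two processes cross the same boxes defining $\mathcal Q$, with a time lag of at most $2\kappa$. If $G=b\mathbb Z$ and $2\kappa<b$, the lag is zero. If $G=\mathbb R$, their $\mathcal Q$-names at a later time can differ only when $\Xi'$ is within time $2\kappa$ of an end of one of these boxes. By stationarity, this has probability at most $C_{\mathcal Q}\kappa$.

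Since $\kappa$ is arbitrary, the $\bar d$-distance between the law of the $\mathcal Q$-name of length $n$ given $\Xi_0=z$ and its stationary law tends to zero as $n\to\infty$, for every $z$. By bounded convergence, its average over $z$ also tends to zero. The state $\Xi_0$ determines the entire $\mathcal Q$-past for $S$. By convexity of $\bar d$, the partition $\mathcal Q$ is very weak Bernoulli.

An increasing sequence of such partitions generates the $\sigma$-algebra of $\Xi_0$, and the translates of this $\sigma$-algebra under $S$ generate everything. So $S$ is Bernoulli. ∎

## 8. Strong positive recurrence is not necessary

We tune a parameter to a critical value. Peigné [Pe] used this idea for geodesic flows with cusps, but cusps destroy expansivity (see [CTW, §1.1]).

**Proof of Theorem C.** Let $\varphi$ be the geodesic flow on $X=T^1N$, where $N$ is a connected $\mathbb Z$-cover of a closed hyperbolic surface. The limit set of $\pi_1N$ is the whole circle, so the flow is transitive. By (F4) it is an H-flow. Let $h\in(0,\infty)$ be its entropy.

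Two geodesic segments that stay $\delta$-close on $[0,T]$ are, after a time shift $O(\delta)$, at distance $O(\delta(e^{-t}+e^{t-T}))$ at time $t$. So for every bounded Lipschitz function $F$ and every $\delta$ below a fixed scale,
$$d_{[0,T]}(x,y)\le\delta\ \Longrightarrow\ \Big|\int_0^T\big(F(\varphi_tx)-F(\varphi_ty)\big)dt\Big|\le C_F\,\delta. \tag{8.1}$$
Thus one Markov rectangle serves for all such potentials.

*Step 1: a family of potentials.* Choose an ergodic measure $\mu_0$ with $h(\mu_0)>3h/4$, and a Markov rectangle $V$ that it sees. The open sets $\varphi_{(0,L)}V$ have $\mu_0$-measure tending to $1$. So for some $L$ there is a smooth function $J$, compactly supported in $\varphi_{(0,L)}V$, with $0\le J\le h/2$ and $\mu_0(J)>h/4$.

Let $\varpi:X\to\mathbb R$ be a smooth function that increases by $1$ under the generator of the deck group. It is proper and Lipschitz. Put $E=\varepsilon_1(1+\varpi^2)^{-1/4}$, with $\varepsilon_1>0$ so small that
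$$h(\mu_0)+\mu_0(J-E)>h. \tag{8.2}$$
For $0\le t\le1$, let $F_t=tJ-E$. Let $W_t(w)$ be the weights defined with $F_t-h$ in place of $F-P$. For all $\omega$,
$$0\le\int_{c_\omega}J\le\frac{Lh}2,\qquad\int_{c_\omega}E\ge C^{-1}\sqrt{r(\omega)}. \tag{8.3}$$
For $\omega\in\Omega_0$, the first bound holds because a first-return segment meets $\varphi_{(0,L)}V$ only before time $L$. It extends to $\Omega$ by density. The second holds because $|\varpi|\le Cr(\omega)$ along $c_\omega$.

*Step 2: the critical parameter.* Put
$$q(t)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}W_t(w).$$
By (3.3), (8.3) and Lemma 4.1 for the zero potential, $q$ is well defined, finite and Lipschitz, with $q(0)\le0$. Formulas (4.1) and (4.2) remain valid with $h$ in place of $P$. Together with (8.2), they give $q(1)>0$. Fix $t$ with $q(t)=0$. By (3.3),
$$\sum_{|w|=n}W_t(w)\asymp1. \tag{8.4}$$

If an ergodic measure $\mu$ sees $V$, then $h(\mu)+\mu(F_t)\le h$ by (4.2) and (8.4). If it does not see $V$, the same inequality holds because $\mu(J)=0$. So $P(F_t)\le h$. If the inequality were strict, (8.4) and $r\ge2\rho$ would make the sums $Z_n$ for $F_t$ grow exponentially, contradicting Lemma 4.1.

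Thus $P(F_t)=h$, and $V$ is recurrent for $F_t$. Moreover, by (8.3) and Lemma 4.1 for the zero potential,
$$\sum_a\ell(a)W_t(a)\le C\sum_a\ell(a)\,e^{-\sqrt{\ell(a)}/C}\,e^{-h\ell(a)}\le C\sum_ae^{-h\ell(a)}<\infty .$$
By (4.5), $F_t$ has an equilibrium state $m$.

*Step 3: the time change.* Let $\varrho=1-F_t/h$. This function is smooth, bounded and Lipschitz. It is at least $1/2$ and tends to $1$ at infinity. Let $\varphi'$ be the flow of the geodesic vector field divided by $\varrho$.

This time change preserves the speed bounds, the Lipschitz bounds, transitivity and expansivity. By (8.1) applied to $\varrho$, the new parametrizations of two $\delta$-close geodesic segments differ by $O(\delta)$, whatever their length. So finite exact shadowing and the closing lemma are preserved as well. Hence $\varphi'$ is an H-flow.

Its invariant probability measures are the measures $\varrho\mu/\mu(\varrho)$, with $\mu$ invariant under $\varphi$. By Abramov's formula, their entropies are $h(\mu)/\mu(\varrho)$. We have
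$$h(\mu)\le h-\mu(F_t)=h\,\mu(\varrho),$$
with equality for $\mu=m$. So $\varphi'$ has entropy $h$ and has a measure of maximal entropy.

Finally, let $\mu$ be any $\varphi$-invariant probability measure, and let $\mu_n$ be its image under the $n$-th deck transformation. Then $\mu_n(\varrho)\to1$, and $\mu_n(K)\to0$ for every compact $K$. The corresponding $\varphi'$-invariant measures also leave every compact set, and their entropies tend to $h(\mu)$. Taking the supremum over $\mu$ and using (F3) and Corollary B, we get
$$h^\infty_{\rm Gur}(\varphi')\ge h=h_{\rm Gur}(\varphi').$$
The reverse inequality holds by definition. ∎

The geodesic flow on $T^1N$ itself has no measure of maximal entropy, since by uniqueness such a probability measure would be invariant under the deck group. So both alternatives in Corollary B occur among H-flows that are not SPR.
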